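# Optimal couplings of Haar orthogonal and Gaussian matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Guillén, Palazuelos and Villanueva found the leading order of the row norms of the difference between a Gaussian matrix and its rescaled Gram–Schmidt orthonormalization. We find the sharp second-order term in their theorem, and the smaller leading constant that is optimal over all couplings. We then construct a coupling that attains this constant up to a factor $1+\varepsilon$ and in which every entry of the $n\times m$ difference is $O_\varepsilon(\sqrt{m/n})$. This removes the factor $\sqrt{\log n}$ from the known entrywise bounds. We also show that a prescribed set of entries of a Haar matrix can be uniformly approximated by independent normals if and only if it has $o(n^2)$ elements.

## 1. Introduction

Let $n\ge2$, $1\le m\le n$ and $\alpha=m/n$. Let $G$ be an $n\times m$ matrix of independent standard normals, and let $X$ be $\sqrt n$ times the first $m$ columns of a Haar matrix in $O(n)$. Given a coupling of $G$ and $X$, put $F=G-X$ and let $F_i$ be its $i$th row.

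We write $|\cdot|$ for the Euclidean or Frobenius norm, $|\cdot|_r$ for the entrywise $\ell_r$ norm, and $|F|_{\rm row}=\max_i|F_i|$. The operator norm is $\|\cdot\|_{\rm op}$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. The letters $C,c$ denote positive absolute constants.

There are two classical couplings. In the *Gram–Schmidt coupling*, $X/\sqrt n$ is obtained by orthonormalizing the columns of $G$. In the *polar coupling*, $X=\sqrt n\,G(G^TG)^{-1/2}$.

### Previous results

**Rows.** The main theorem of González-Guillén, Palazuelos and Villanueva [GPV] concerns the Gram–Schmidt coupling with $m$ a fixed proportion of $n$. It states that, for some $\delta<1/2$ and with probability exponentially close to one, every row satisfies
$$|F_i|=\sqrt{m\varphi(\alpha)}+O(m^\delta),\qquad \varphi(\alpha)=2-\frac43\,\frac{1-(1-\alpha)^{3/2}}{\alpha}.$$

**Entries.** Jiang [J] proved that in the Gram–Schmidt coupling $|F|_\infty\to0$ in probability if and only if $m=o(n/\log n)$. For $m\sim\beta n/\log n$ the limit is $2\sqrt\beta$. A modified coupling in [GPV] lowers this to at most $\sqrt{2\beta}$, and has $|F|_\infty\asymp\sqrt{\log n}$ when $m\asymp n$. The threshold $n/\log n$ is the one recorded in the later papers [JM, EM], and I know of no earlier coupling that passes it.

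**Other distances.** Jiang and Ma [JM] and Stewart [S] showed that the threshold for an $r\times s$ block in total variation is $rs=o(n)$. Chatterjee and Meckes [CM] approximate $o(n)$ linear statistics in Euclidean Wasserstein distance. Jauch, Düker and Hoff [JDH] obtain Euclidean Wasserstein bounds for the polar factor. Jiang and Ma [JM, Remarks D and E] ask what happens for other couplings and for transport distances.

### New results

Let $s_j(G)$ be the singular values of $G$, and let $\pi_\alpha$ be the Marchenko–Pastur law with mean $1$ and ratio $\alpha$. Put
$$w=\Big(\frac1n\,\mathbb E\sum_{j=1}^m(s_j(G)-\sqrt n)^2\Big)^{1/2},\qquad \psi(\alpha)=\int(\sqrt x-1)^2\,d\pi_\alpha,\qquad u(x)=2-2\sqrt{1-x}.$$

**Theorem 1 (rows).** Let $\mu=\sqrt{m\varphi(\alpha)}$ for the Gram–Schmidt coupling and $\mu=w$ for the polar coupling.

(a) For both couplings, all $m\le n$ and $1\le t\le m$,
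$$\mathbb P\Big(\max_i\big||F_i|-\mu\big|>C\sqrt{\alpha t}\Big)\le ne^{-t}.$$

(b) If $n\to\infty$ and $\alpha\to\alpha_0\in(0,1]$, then in probability
$$\frac{\max_i|F_i|-\mu}{\sqrt{\log n}}\to\kappa,\qquad \frac{\min_i|F_i|-\mu}{\sqrt{\log n}}\to-\kappa,\qquad \kappa=\sqrt{\tau_2/\tau_1-\tau_1}>0.$$
For the polar coupling, $\tau_k=\alpha_0\int(\sqrt x-1)^{2k}d\pi_{\alpha_0}$. For the Gram–Schmidt coupling,
$$\tau_1=\int_0^{\alpha_0}u(x)\,dx,\qquad \tau_2=\int_0^{\alpha_0}\big(u(x)^2+2(\alpha_0-x)u(x)\big)\,dx.$$

(c) For every coupling and every $t>0$,
$$\mathbb P\big(|F|_{\rm row}<w-(1+t)/\sqrt n\big)\le e^{-t^2/2}.$$
Moreover $c\sqrt{\alpha m}\le w\le C\sqrt{\alpha m}$, and $w^2/m\to\psi(\alpha_0)$ in the regime of (b). For all $\alpha\in(0,1]$,
$$\frac\alpha4\le\psi(\alpha)\le\Big(2-\frac{16}{3\pi}\Big)\alpha<\frac\alpha2\le\varphi(\alpha).$$

Part (a) gives the theorem of [GPV] for every $\delta>0$, and (b) identifies the true error. For $m=n$, the largest Gram–Schmidt row has norm $\sqrt{2n/3}+(1+o(1))\sqrt{(14/15)\log n}$. The optimum over all couplings is asymptotic to $\sqrt{(2-16/(3\pi))n}\approx\sqrt{0.302\,n}$.

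The next two theorems are the main contribution. For a set $\Omega$ of positions, $F_\Omega$ denotes the restriction of $F$ to $\Omega$.

**Theorem 2 (entries).** Let $m=n$, and let $\Omega\subset\{1,\dots,n\}^2$ have $N\ge1$ elements.

(a) With $p=8\max(1,N/n)^{1/4}$, there is a coupling such that $\big\||F_\Omega|_\infty\big\|_p\le C\sqrt N/n$.

(b) If $\Omega$ is a rectangle, every coupling satisfies $\big\||F_\Omega|_\infty\big\|_2\ge c\sqrt N/n$.

(c) For a sequence of sets $\Omega_n$, couplings with $|F_{\Omega_n}|_\infty\to0$ in probability exist if and only if $\#\Omega_n=o(n^2)$.

Thus the optimal entrywise error for $m$ columns has order $\sqrt{m/n}$, for every $m$. The threshold over all couplings is $m=o(n)$, and the whole $n\times n$ matrix can be coupled with bounded entrywise error.

**Theorem 3 (both at once).** Let $(\log n)^4\le m\le n$ and $0<\varepsilon\le1$. There is a coupling for which, with probability at least $1-2\exp(-c\varepsilon m^{1/4})$,
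$$\max_i|F_i|\le(1+\varepsilon)\,w\qquad\text{and}\qquad\max_{i,j}|F_{ij}|\le C\varepsilon^{-5}\sqrt{m/n}.$$

Theorem 1 uses classical tools. For Theorems 2 and 3 we transport $X$ to $G$ along a velocity field built from a Stein kernel, following Ledoux, Nourdin and Peccati [LNP]. The usual field is built from a Gaussian vector, and bounding its largest coordinate costs $\sqrt{\log n}$. The new ingredient, Lemma 7, replaces it by a field with the same divergence and uniformly small coordinates. The repeated truncation in that lemma is in the spirit of Lyubarskii and Vershynin's construction of Kashin representations [LV].

## 2. Tools

### Concentration

The following facts are standard; see [V]. If $\Phi$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then $\operatorname{Var}\Phi\le\ell^2$ and $\mathbb P(\Phi-\mathbb E\Phi>t\ell)\le e^{-t^2/2}$. Hence, for $\Phi\ge0$ and $p\ge1$,
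$$\|\Phi-\mathbb E\Phi\|_p+\big\|\Phi-\|\Phi\|_2\big\|_p\le C\ell\sqrt p.\tag{1}$$
The bound (1) also holds for functions of a uniform vector $\theta\in S^{d-1}$, with $\ell/\sqrt d$ in place of $\ell$. For symmetric $D$ we have
$$\big\||\theta|_8\big\|_p\le C\,\frac{d^{1/8}+\sqrt p}{\sqrt d},\qquad \Big\|\theta^TD\theta-\frac{\operatorname{tr}D}d\Big\|_p\le C\,\frac{\sqrt p\,|D|+p\|D\|_{\rm op}}d.\tag{2}$$
The first bound follows from (1). The second follows from Bernstein's inequality and $\mathbb E[g^TDg\mid\theta]=d\,\theta^TD\theta$, where $g$ is Gaussian and $\theta=g/|g|$.

We also use $\|\max_{j\le b}|\zeta_j|\|_p\le e\max_j\|\zeta_j\|_p$ for $p\ge\max(1,\log b)$.

### The classical couplings

In both couplings $G=X(I+T)$ with $T$ independent of $X$, by left orthogonal invariance. Thus $F=XT$.

* In the polar coupling, $I+T=(G^TG/n)^{1/2}$.
* In the Gram–Schmidt coupling, $\sqrt n(I+T)$ is upper triangular with independent entries. They are standard normal above the diagonal, and the $j$th diagonal entry has law $\chi_{n-j+1}$ (Bartlett's decomposition).

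In both cases, every Schatten norm of $T$ of order at least $2$ is distributed as an $n^{-1/2}$-Lipschitz function of a standard Gaussian vector. Also
$$\big\|\|T\|_{\rm op}\big\|_p\le C\sqrt{(m+p)/n}.\tag{3}$$
By (1), it suffices to check (3) for the mean. In the polar case, use (1) and $\sqrt n-\sqrt m\le\mathbb Es_{\min}(G)\le\mathbb Es_{\max}(G)\le\sqrt n+\sqrt m$. In the Gram–Schmidt case, the strictly upper part of $\sqrt n\,T$ is a conditional expectation of an $m\times m$ Gaussian matrix. The diagonal is controlled by (1) and $\sqrt n-\sqrt{n-j+1}\le\sqrt m$.

Let $s$ be a uniformly chosen singular value of $G/\sqrt n$. Then $\mathbb Es^2=1$ and $\mathbb Es^4=(n+m+1)/n\le3$, so $\mathbb Es\ge3^{-1/2}$ by Hölder's inequality. In the polar coupling, $\mathbb E[G\mid X]=(\mathbb Es)X$. Jensen's inequality gives a known comparison (cf. [T]): for every seminorm $\Psi$,
$$\|\Psi(X)\|_p\le\sqrt3\,\|\Psi(G)\|_p.\tag{4}$$

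### Integration by parts

For smooth $\phi$ we have the following form of the Stein identity for Haar measure (cf. [CM]):
$$\mathbb E[X_{ij}\phi(X)]=\frac1{n-1}\sum_{k,l}\mathbb E\big[(n\delta_{ik}\delta_{jl}-X_{il}X_{kj})\,\partial_{kl}\phi(X)\big].\tag{5}$$
Indeed, $L_{ik}=\sum_l(X_{kl}\partial_{il}-X_{il}\partial_{kl})$ generates rotations of rows $i$ and $k$, so $\mathbb EL_{ik}(X_{kj}\phi)=0$. Sum over $k$, using $L_{ii}=0$, $L_{ik}X_{kj}=-X_{ij}$ for $k\ne i$, and $X^TX=nI$.

### From velocities to couplings

We use the superposition principle [AGS, Theorem 8.2.1]. Let $(\mu_t)$ be a weakly continuous curve of probability measures on $\mathbb R^N$ solving $\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0$, where $v$ is Borel and $\iint|v_t|^2d\mu_t\,dt<\infty$. The principle gives a random absolutely continuous path $\omega$ with $\omega_t\sim\mu_t$ for all $t$ and $\dot\omega_t=v_t(\omega_t)$ for almost every $t$. Taking $v_t(x)=\mathbb E[J_t\mid W_t=x]$ gives the following form.

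**Lemma 4.** Let $(W_t)$ be a random $C^1$ path on a compact interval, with $\mathbb E\sup_t|\dot W_t|<\infty$. Let $(J_t)$ be jointly measurable, with $\int\mathbb E|J_t|^2dt<\infty$. Suppose that
$$\frac d{dt}\mathbb Ef(W_t)=\mathbb E\langle J_t,\nabla f(W_t)\rangle\qquad(f\in C_c^\infty).$$
Then there is a random absolutely continuous path $\omega$ with $\omega_t\overset d=W_t$ for every $t$, and $(\omega_t,\dot\omega_t)\overset d=(W_t,\mathbb E[J_t\mid W_t])$ for almost every $t$.

## 3. Proof of Theorem 1

For either classical coupling, let $M=TT^T\oplus0_{n-m}$. Then
$$|F_i|^2=n\,\theta_i^TM\theta_i,$$
where $\theta_1,\dots,\theta_n$ are the rows of a Haar matrix independent of $T$.

### Part (a)

Given $T$, the norm $|F_i|$ is a $\sqrt n\|T\|_{\rm op}$-Lipschitz function of $\theta_i$, with $L^2$ norm $|T|$. By (1) and (3),
$$\big\||F_i|-|T|\big\|_p\le C\sqrt{p(m+p)/n}.$$
We claim that
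$$\big\||T|-\mu\big\|_p\le C\sqrt{p/n}.\tag{6}$$
In the polar case $\mathbb E|T|^2=w^2$, so this is (1).

In the Gram–Schmidt case, let $T^{(j)}$ be the $j$th column of $T$. Then $\mathbb E|T^{(j)}|^2=2-2\mathbb E\chi_{n-j+1}/\sqrt n$. Since $\sqrt{k-1}\le\mathbb E\chi_k\le\sqrt k$,
$$u\big((j-1)/n\big)\le\mathbb E|T^{(j)}|^2\le u(j/n).\tag{7}$$
Now $\mu^2=n\int_0^\alpha u$, the function $u$ is increasing, and $x\le u(x)\le2x$. Hence $|\mathbb E|T|^2-\mu^2|\le2\alpha$ and $\mu^2\ge m^2/(2n)$. So $(\mathbb E|T|^2)^{1/2}$ is within $C/\sqrt n$ of $\mu$, and (6) follows from (1).

Therefore
$$\big\||F_i|-\mu\big\|_p\le C\sqrt{p(m+p)/n}.\tag{8}$$
Markov's inequality with $p=t$ and a union bound prove (a).

### Part (b)

Put $\epsilon_n=\sqrt{(\log n)/n}$. Finer results than the next lemma are known for matrices of rank $O(n^{1/2-\delta})$ [EM]. Here the rank has order $n$.

**Lemma 5.** Let $D=D_n$ be deterministic, symmetric, traceless $n\times n$ matrices with bounded operator norms and $|D|^2/n\to v>0$. Then $\epsilon_n^{-1}\max_i\theta_i^TD\theta_i\to2\sqrt v$ in probability.

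*Proof.* First allow $D$ to have any dimension $d$ with $d/n\to1$. For Gaussian $g\in\mathbb R^d$ and fixed real $\lambda$,
$$\log\mathbb E e^{\lambda\epsilon_ng^TDg}=-\tfrac12\log\det(I-2\lambda\epsilon_nD)=(\lambda^2v+o(1))\log n.$$
By the Gärtner–Ellis theorem, $g^TDg/(n\epsilon_n)$ satisfies a large deviation principle with speed $\log n$ and rate $x^2/(4v)$. Also $|g|^2/n=1+o(1)$ outside an event of probability $O(e^{-c\sqrt n})$. So for $\theta$ uniform on $S^{d-1}$ and $x_n\to x>0$,
$$\mathbb P(\theta^TD\theta>x_n\epsilon_n)=n^{-x^2/(4v)+o(1)}.\tag{9}$$
A union bound gives the upper bound in the lemma, for both $D$ and $-D$.

For the lower bound, fix $0<x<2\sqrt v$ and $x^2/(4v)<\gamma<1$. Let $\mathcal A_k$ be the event that $-3\sqrt v\le\theta_i^TD\theta_i/\epsilon_n\le x$ for all $i\le k$. Given $\theta_1,\dots,\theta_k$, the next row is uniform on the unit sphere of their orthogonal complement. Let $D'$ be the compression of $D$ to that complement. On $\mathcal A_k$, for $k\le n^\gamma$,
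$$\operatorname{tr}D'=O(k\epsilon_n)=o(n\epsilon_n),\qquad |D'|^2=|D|^2+O(k).$$
Apply (9) to the traceless part of $D'$. The estimate is uniform over these $D'$, since it holds along every sequence of them. Thus
$$\mathbb P(\mathcal A_{\lfloor n^\gamma\rfloor})\le\big(1-n^{-x^2/(4v)+o(1)}\big)^{\lfloor n^\gamma\rfloor}\to0.$$
By the upper bound for $-D$, all the lower constraints in $\mathcal A_k$ hold with probability tending to one. So, with probability tending to one, some upper constraint fails. ∎

Next we check that $n^{-1}\operatorname{tr}M^k\to\tau_k$ in probability for $k=1,2$. In the polar case this follows from the Marchenko–Pastur theorem and (3).

In the Gram–Schmidt case, $k=1$ is (6). For $k=2$, note that (1) and (7) give $\mathbb E|T^{(j)}|^4=u(j/n)^2+o(1)$ uniformly in $j$. For $j<l$, the triangular structure gives $\mathbb E\langle T^{(j)},T^{(l)}\rangle^2=\mathbb E|T^{(j)}|^2/n$. Hence
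$$\frac1n\mathbb E\operatorname{tr}M^2=\frac1n\sum_{j=1}^m\Big(\mathbb E|T^{(j)}|^4+\frac{2(m-j)}n\mathbb E|T^{(j)}|^2\Big)\to\tau_2.$$
Concentration of the Schatten $4$-norm of $T$ gives convergence in probability. In both cases $\tau_2>\tau_1^2$, by Cauchy–Schwarz.

By (3), $\|T\|_{\rm op}\le C$ with probability tending to one. Apply Lemma 5 conditionally on $T$ to $\pm(M-n^{-1}|T|^2I)$. The largest and smallest values of $|F_i|^2$ are
$$|T|^2\pm\Big(2\sqrt{\tau_2-\tau_1^2}+o_{\mathbb P}(1)\Big)\sqrt{n\log n}.$$
Taking square roots and using (6) proves (b).

### Part (c)

For any coupling, $\langle G,X\rangle\le\sqrt n\sum_js_j(G)$. This gives the classical optimality of the polar factor in Frobenius norm:
$$|F|_{\rm row}^2\ge\frac{|F|^2}n\ge\frac1n\sum_j(s_j(G)-\sqrt n)^2.$$
The square root of the right side is $n^{-1/2}$-Lipschitz in $G$. Its $L^2$ norm is $w$, so its mean is at least $w-n^{-1/2}$. This proves the tail bound.

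By (3), $w\le C\sqrt{\alpha m}$. With $s$ as in Section 2, the reverse bound follows from
$$\alpha\le\mathbb E(s^2-1)^2\le\|s-1\|_2\,\|s-1\|_4\,\|s+1\|_8^2\le C\sqrt\alpha\,w/\sqrt m.$$
The limit of $w^2/m$ follows from the Marchenko–Pastur theorem and (3).

Finally, put $\gamma_k=4^{-k}\binom{2k}k$. Substitute $x=|1-\sqrt\alpha e^{it}|^2$ in $\pi_\alpha$ and expand $(1-z)^{-1/2}=\sum_k\gamma_kz^k$. For $\alpha<1$ this gives
$$\psi(\alpha)=2-\frac2\pi\int_0^\pi\frac{1-\cos2t}{|1-\sqrt\alpha e^{it}|}\,dt=2\sum_{k\ge1}(\gamma_{k-1}\gamma_{k+1}-\gamma_k^2)\alpha^k.$$
The coefficients are positive because $\gamma_{k+1}/\gamma_k$ increases. So $\psi(\alpha)/\alpha$ increases from $1/4$ to $\psi(1)=2-16/(3\pi)$. Also $\varphi(\alpha)=\alpha^{-1}\int_0^\alpha u\ge\alpha/2$. ∎

## 4. The flattening lemma

Let a finite index set be partitioned into blocks $I_1,\dots,I_b$, each of size $d$. Write $P_S$ for the coordinate projection onto $S$, and put $|x|_*=\max_j|P_{I_j}x|$.

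Call $S$ *$q$-sparse* if $\#(S\cap I_j)\le qd$ for all $j$. Call a square matrix $A$ on this index set *$h$-flat* if
$$|P_{S\cap I_j}A'P_{S'}|\le h\sqrt d\,(qq')^{3/8}$$
for both $A'=A$ and $A'=A^T$, all $j$, all $q,q'\in(0,1]$, all $q$-sparse $S$ and all $q'$-sparse $S'$. We will verify flatness by Hölder's inequality: any $k$ entries of an array $B$ have Euclidean norm at most $k^{3/8}|B|_8$.

**Lemma 6.** Let $A$ be $h$-flat, let $p\ge\max(2,\log b)$, and put
$$K=h+\sqrt p\,h^{3/4}\big(\|A\|_{\rm op}/\sqrt d\big)^{1/4}.$$
Let $B=P_SA'P_{S'}$ with $A',S,S'$ as above, and let $\xi$ be a standard Gaussian vector. Then
$$\Gamma(B,\xi):=\max_j\big(|P_{I_j}B\xi|^2+|P_{I_j}B|^2\big)^{1/2}$$
satisfies $\|\Gamma(B,\xi)\|_p\le CK\sqrt d\,(qq')^{9/32}$.

*Proof.* Put $H=h\sqrt d(qq')^{3/8}$. Then $|P_{I_j}B|\le H$ and
$$\|P_{I_j}B\|_{\rm op}\le\min(H,\|A\|_{\rm op})\le H^{3/4}\|A\|_{\rm op}^{1/4}.$$
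Apply (1) to $|P_{I_j}B\xi|$, whose $L^2$ norm is $|P_{I_j}B|$. The maximum over $j$ costs a factor $e$. ∎

For a standard Gaussian vector $Z$, integration by parts gives $\mathbb E\langle AZ,\nabla f(Z)\rangle=\mathbb E\langle A,\nabla^2f(Z)\rangle$. We now replace $AZ$ by another field satisfying the same identity.

**Lemma 7 (flattening).** Let $A,p,K$ be as in Lemma 6, and let $0<\delta\le1$. There is a random vector $V$, which is a Borel function of $(A,Z)$, such that
$$\mathbb E\langle V,\nabla f(Z)\rangle=\mathbb E\langle A,\nabla^2f(Z)\rangle\qquad(f\in C_c^\infty),\tag{10}$$
$$\big\||V|_\infty\big\|_p\le CK\delta^{-1/2},\qquad \big\||V-AZ|_*\big\|_p\le CK\delta^{1/4}\sqrt d.\tag{11}$$

*Proof.* **Construction.** Choose $\sigma_k=c_0/k$ with $2\sum_{k\ge1}\sigma_k^2=1$. Write
$$Z=\sum_{k\ge1}\sigma_k(\xi_k+\eta_k),$$
where all $\xi_k,\eta_k$ are independent standard Gaussian vectors. Put $q_{-1}=q_0=1$ and $q_k=\delta2^{-k}$ for $k\ge1$.

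Start with $B_1=A$. Given $B_k$, with rows $(B_k)_a$, assign to each index $a$ the score
$$z_a=\big((B_k\xi_k)_a^2+|(B_k)_a|^2\big)^{1/2}.$$
Let $S_k$ consist of the $\lfloor q_kd\rfloor$ indices of highest score in each block, with ties broken in a fixed order. Set
$$B_{k+1}=(P_{S_k}B_k)^T.$$

The matrix $B_k$ depends only on $\xi_1,\dots,\xi_{k-1}$, and $B_{k+1}=0$ once $q_kd<1$. By induction, $B_k=P_SA'P_{S'}$, where $A'\in\{A,A^T\}$, $S$ is $q_{k-2}$-sparse and $S'$ is $q_{k-1}$-sparse.

If $a\notin S_k$, then at least $\lfloor q_kd\rfloor+1$ indices in its block have score at least $z_a$. Hence
$$z_a\le\Lambda_k:=\Gamma(B_k,\xi_k)/\sqrt{q_kd}\qquad(a\notin S_k).\tag{12}$$
We have $q_{k-2}q_{k-1}\le8\cdot4^{-k}$. Lemma 6, applied conditionally on $B_k$, therefore gives
$$\|\Lambda_k\|_p\le CK\delta^{-1/2}\,2^{k/2}\,2^{-9k/16}=CK\delta^{-1/2}2^{-k/16}.\tag{13}$$

Define
$$V_k=\mathbb E[P_{S_k^c}B_k\eta_k\mid Z],\qquad V=\sum_k\sigma_k^{-1}V_k.$$
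The sum is finite. The conditional expectations are integrals against Gaussian kernels that do not depend on $A$, so $V$ is Borel in $(A,Z)$.

**The identity (10).** Since Hessians are symmetric,
$$\langle B_k,\nabla^2f\rangle=\langle P_{S_k^c}B_k,\nabla^2f\rangle+\langle B_{k+1},\nabla^2f\rangle.$$
The matrix $P_{S_k^c}B_k$ depends only on the $\xi$'s. Integration by parts in $\eta_k$ gives
$$\mathbb E\langle P_{S_k^c}B_k,\nabla^2f(Z)\rangle=\sigma_k^{-1}\mathbb E\langle V_k,\nabla f(Z)\rangle.$$
Summing over $k$ proves (10).

**The maximum norm.** Let $\mathcal G_k$ be the $\sigma$-field generated by $\xi_k+\eta_k$ and all $(\xi_l,\eta_l)$ with $l\ne k$. Both $Z$ and $B_k$ are $\mathcal G_k$-measurable. The vector $\zeta=\xi_k-\eta_k$ has law $N(0,2I)$ and is independent of $\mathcal G_k$. Since $\eta_k=\xi_k-\zeta$, (12) gives
$$\mathbf 1_{a\notin S_k}\,|(B_k\eta_k)_a|\le\Lambda_k\Big(1+\frac{|(B_k\zeta)_a|}{|(B_k)_a|}\Big),$$
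with the convention $0/0=0$. The fraction has conditional second moment at most $2$ given $\mathcal G_k$. By conditional Cauchy–Schwarz,
$$\big|\mathbb E[\mathbf 1_{a\notin S_k}(B_k\eta_k)_a\mid\mathcal G_k]\big|\le(1+\sqrt2)\,\mathbb E[\Lambda_k^2\mid\mathcal G_k]^{1/2}.$$
The right side does not depend on $a$, so no union bound over coordinates is needed. Jensen's inequality and $p\ge2$ give $\||V_k|_\infty\|_p\le3\|\Lambda_k\|_p$. The first bound in (11) now follows from (13) and $\sum_kk2^{-k/16}<\infty$.

**The distance to $AZ$.** Since $\mathbb E[\eta_1\mid Z]=\sigma_1Z$,
$$V-AZ=-\sigma_1^{-1}\mathbb E[P_{S_1}A\eta_1\mid Z]+\sum_{k\ge2}\sigma_k^{-1}V_k.$$
Apply Lemma 6 conditionally on all the $\xi$'s. It gives $\||P_{S_1}A\eta_1|_*\|_p\le CK\sqrt d\,\delta^{9/32}$. For $k\ge2$ we have $q_{k-2}q_{k-1}\le8\delta4^{-k}$, so
$$\big\||V_k|_*\big\|_p\le\big\||B_k\eta_k|_*\big\|_p\le CK\sqrt d\,(\delta4^{-k})^{9/32}.$$
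Summing proves the second bound in (11). ∎

Below, $A$ is random and independent of $Z$. We apply the lemma conditionally, and (11) then holds with $\|K\|_p$ in place of $K$.

## 5. Proof of Theorem 2

### The upper bound

Put $\nu=\max(1,N/n)$, so that $p=8\nu^{1/4}$. Define matrices indexed by $\Omega\times\Omega$:
$$Q_{ij,kl}=X_{il}X_{kj},\qquad A=\frac{I-Q}{n-1}.$$
By (5), the vector $Y=X_\Omega\in\mathbb R^N$ satisfies
$$\mathbb E[Y\phi(Y)]=\mathbb E[(I+A)\nabla\phi(Y)].\tag{14}$$
The matrix $Q$ is a compression of the map $H\mapsto XH^TX$, which has norm $n$. Hence $\|A\|_{\rm op}\le3$.

Let $r_i$ and $c_l$ be the numbers of elements of $\Omega$ in row $i$ and column $l$. Define the seminorm
$$\Psi(x)=\Big(\sum_{i,l}\frac{r_ic_l}{N^2}\,x_{il}^{16}\Big)^{1/16}.$$
The inequality $2X_{il}^8X_{kj}^8\le X_{il}^{16}+X_{kj}^{16}$ gives $|Q|_8\le N^{1/4}\Psi(X)^2$. The weights in $\Psi$ sum to $1$ and are at most $\nu^{-2}$. Thus $\mathbb E\Psi(G)\le C$, and $\Psi$ is $\nu^{-1/8}$-Lipschitz. By (1) and (4), $\|\Psi(X)\|_{2p}\le C$.

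Use a single block, of size $d=N$. By Hölder's inequality, $A$ is $h$-flat whenever $h\ge N^{1/4}|A|_8$. We may therefore take
$$h=\frac{2\sqrt N}n\big(1+\Psi(X)^2\big).$$
Since $\|A\|_{\rm op}\le\min(3,h\sqrt N)$, we have $\|A\|_{\rm op}/\sqrt N\le2h/\nu$. Hence $K\le Ch$.

Let $Z$ be a standard Gaussian vector independent of $X$. Lemma 7 with $\delta=1$ gives a field $V$ with
$$\big\||V|_\infty\big\|_p\le C\sqrt N/n.$$

Put $W_t=Y\cos t+Z\sin t$ for $0\le t\le\pi/2$. By (14) and Gaussian integration by parts,
$$\frac d{dt}\mathbb Ef(W_t)=-\sin t\cos t\;\mathbb E\langle A,\nabla^2f(W_t)\rangle=-\cos t\;\mathbb E\langle V,\nabla f(W_t)\rangle.$$
The last step is (10), applied conditionally on $X$ to $z\mapsto f(Y\cos t+z\sin t)$.

Apply Lemma 4 with $J_t=-V\cos t$. By the inequalities of Jensen and Minkowski, the resulting path satisfies
$$\big\||\omega_t-\omega_0|_\infty\big\|_p\le C\,\frac{\sqrt N}n\,\sin t.\tag{15}$$
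The pair $(\omega_0,\omega_{\pi/2})$ couples $X_\Omega$ and $G_\Omega$. Sampling the remaining entries of each matrix from their conditional laws proves (a).

### The lower bounds

Suppose $\Omega$ lies in an $r\times s$ rectangle. After transposing if necessary, $s\le r$. Regard $G_\Omega$, $X_\Omega$ and the indicator $\mathbf 1_\Omega$ as $r\times s$ matrices that vanish outside $\Omega$. Put $f(Y)=|Y^TY-rI|^2$.

The entries of $G$ and $X$ have the same variance. The fourth moments of $X$ are (see [JM, Section 2.1])
$$\mathbb EX_{11}^4=\frac{3n}{n+2},\qquad\mathbb EX_{11}^2X_{12}^2=\frac n{n+2},\qquad\mathbb EX_{11}X_{12}X_{21}X_{22}=\frac{-n}{(n-1)(n+2)}.$$
So every term $Y_{ij}Y_{il}Y_{kj}Y_{kl}$ of $\operatorname{tr}(Y^TY)^2$ has mean at least $1/(n+2)$ larger for $G$ than for $X$. Since $\|\mathbf 1_\Omega\|_{\rm op}\ge N/\sqrt{rs}$,
$$\mathbb Ef(G_\Omega)-\mathbb Ef(X_\Omega)\ge\frac{\operatorname{tr}(\mathbf 1_\Omega^T\mathbf 1_\Omega)^2}{n+2}\ge\frac{N^4}{(rs)^2(n+2)}.$$

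On the other hand, with $D=G_\Omega^TG_\Omega+X_\Omega^TX_\Omega-2rI$,
$$f(G_\Omega)-f(X_\Omega)=\langle F_\Omega,(G_\Omega+X_\Omega)D\rangle.$$
The matrix $G_\Omega$ is a conditional expectation of an $r\times s$ Gaussian matrix, so $\|\|G_\Omega\|_{\rm op}\|_8\le C\sqrt r$. By (4), the same holds for $X_\Omega$. Hölder's inequality gives, for every coupling,
$$\frac{N^4}{(rs)^2(n+2)}\le C\sqrt r\,\big\||F_\Omega|\big\|_2\,\big\||D|\big\|_4.\tag{16}$$

Suppose first that $\Omega$ is the whole rectangle. Then every entry of $D$ has $L^4$ norm at most $C\sqrt r$. For the Gaussian part, each entry is a sum of $r$ independent centered terms. For the Haar part, apply (2) with a coordinate projection of rank $r$. Off-diagonal entries are handled by polarization, because $(\theta\pm\theta')/\sqrt2$ is uniform when $\theta,\theta'$ are distinct Haar columns.

Thus $\||D|\|_4\le Cs\sqrt r$, and (16) gives $\||F_\Omega|\|_2\ge cN/n$. Since $|F_\Omega|\le\sqrt N|F_\Omega|_\infty$, this proves (b).

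For general $\Omega$, take $r=s=n$. The operator norm bounds give $\||D|\|_4\le Cn^{3/2}$, so (16) yields
$$\big\||F_\Omega|/n\big\|_2\ge c(N/n^2)^4.$$
The variable $|F_\Omega|/n$ is bounded in $L^4$ and is at most $|F_\Omega|_\infty$. If the latter tends to zero in probability, the left side therefore tends to zero, and $N=o(n^2)$. The converse follows from (a). This proves (c). ∎

## 6. Proof of Theorem 3

We follow the segment joining the two matrices of the polar coupling, rescaled to have constant variance. We add a little Gaussian noise and flatten the velocity. Put $p=8m^{1/4}$, so that $p\ge\max(8,\log n)$.

**Step 1: the path.** Let $G=X(I+T)$ be the polar coupling. For $0\le t\le1$ put
$$\rho_t=\big(m^{-1}\mathbb E|I+tT|^2\big)^{1/2},\qquad R_t=(I+tT)/\rho_t.$$
Since $\rho_0=\rho_1=1$, we have $\rho_t^2=1-t(1-t)w^2/m$. Also $w^2/m=2-2\mathbb Es\le2$, with $s$ as in Section 2, and $w^2/m\le C\alpha$. Hence $1/2\le\rho_t^2\le1$ and $|\dot\rho_t|\le C\alpha$. Differentiating $\rho_tR_t$ and using (3) gives
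$$\rho_t\dot R_t+\dot\rho_tR_t=T,\qquad\big\|\|R_t\|_{\rm op}\big\|_{4p}\le C,\qquad\big\|\|\dot R_t\|_{\rm op}\big\|_{4p}\le C\sqrt\alpha.\tag{17}$$

Fix $t$, and put $Y=XR_t$, $Y'=X\dot R_t$ and $M=\dot R_tR_t$. The matrix $M$ is symmetric. Applying (5) conditionally on $T$, with the chain rule, gives
$$\mathbb E[Y'\phi(Y)]=\mathbb E[A_t\nabla\phi(Y)],\qquad (A_t)_{ij,kl}=\frac{n\delta_{ik}M_{jl}-Y_{il}Y'_{kj}}{n-1}.\tag{18}$$
As an operator, $A_tH=(nHM-YH^TY')/(n-1)$. Hence $\|A_t\|_{\rm op}\le4\|R_t\|_{\rm op}\|\dot R_t\|_{\rm op}$, and this has $L^p$ norm at most $C\sqrt\alpha$.

**Step 2: flatness.** Take the rows as blocks, so that $b=n$, $d=m$ and $|\cdot|_*=|\cdot|_{\rm row}$. Apply Hölder's inequality in each $m\times m$ block of the two terms of $A_t$, and likewise for $A_t^T$. This shows that $A_t$ is $h$-flat with
$$h=2m^{1/4}\Big(|M|_8+n^{-1/2}\max_i|Y_i|_8\,\max_k|Y'_k|_8\Big).$$
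We claim that $\|h\|_p\le C\sqrt\alpha$. We use the invariance $(X,T)\overset d=(XO,O^TTO)$ for $O\in O(m)$.

Each row of $Y$ or $Y'$ has a uniform direction, independent of its length. By (4), $\||X_i|\|_{4p}\le C\sqrt m$. So (2) and (17) give
$$\big\|\max_i|Y_i|_8\big\|_{2p}\le Cm^{1/8},\qquad\big\|\max_k|Y'_k|_8\big\|_{2p}\le C\sqrt\alpha\,m^{1/8}.$$
The second term of $h$ thus contributes at most $C\alpha\le C\sqrt\alpha$.

For the first term, note that $\operatorname{tr}M=\frac12\frac d{dt}|R_t|^2$ has mean zero, by the choice of $\rho_t$. It is a linear combination, with bounded deterministic coefficients, of $m$, $\operatorname{tr}(I+T)$ and $|G|^2/n$. The second of these is the nuclear norm of $G/\sqrt n$, which is $\sqrt\alpha$-Lipschitz in $G$. The third has law $\chi^2_{nm}/n$. Therefore $\|\operatorname{tr}M\|_p\le C\sqrt{p\alpha}$.

The law of $M$ is invariant under orthogonal conjugation, and $\|\|M\|_{\rm op}\|_p\le C\sqrt\alpha$. The second bound in (2) now gives $\|M_{11}\|_p\le C\sqrt\alpha\,m^{-3/8}$. The rest of the first column is rotation invariant in $\mathbb R^{m-1}$ and has length at most $\|M\|_{\rm op}$. With the first bound in (2), this gives
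$$\big\||Me_1|_8\big\|_p\le C\sqrt\alpha\,m^{-3/8}.$$
By Minkowski's inequality in $L^{p/8}$, $\||M|_8\|_p\le C\sqrt\alpha\,m^{-1/4}$. This proves the claim.

Since $\sqrt p\,m^{-1/8}=\sqrt8$, we have $K\le C(h+\|A_t\|_{\rm op})$, and so $\|K\|_p\le C\sqrt\alpha$. Let $Z$ be an independent standard Gaussian $n\times m$ matrix. Lemma 7 with $\delta=\varepsilon^8$ gives a jointly measurable family $V_t$ with
$$\big\||V_t|_\infty\big\|_p\le C\varepsilon^{-4}\sqrt\alpha,\qquad\big\||V_t-A_tZ|_{\rm row}\big\|_p\le C\varepsilon^2\sqrt{\alpha m}.\tag{19}$$

**Step 3: transport.** Put $\lambda=\sqrt{1-\varepsilon^2}$ and
$$W_t=\lambda XR_t+\varepsilon Z,\qquad J_t=\lambda X\dot R_t+\frac{\lambda^2}\varepsilon(V_t-A_tZ).$$
By (10) and Gaussian integration by parts, $\mathbb E\langle V_t-A_tZ,\nabla f(W_t)\rangle=0$. So Lemma 4 applies to $(W_t,J_t)$ and gives a path $\omega$. Its endpoint $\omega_1\overset d=\lambda G+\varepsilon Z$ is a standard Gaussian matrix.

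For every test function $\phi$, (18) and Gaussian integration by parts give
$$\mathbb E[\lambda X\dot R_t\,\phi(W_t)]=\lambda^2\,\mathbb E[A_t\nabla\phi(W_t)]=\frac{\lambda^2}\varepsilon\,\mathbb E[A_tZ\,\phi(W_t)].$$
Hence $\mathbb E[J_t\mid W_t]=\lambda^2\varepsilon^{-1}\mathbb E[V_t\mid W_t]$. By (19),
$$\big\||\omega_1-\omega_0|_\infty\big\|_p\le C\varepsilon^{-5}\sqrt\alpha.$$

For the rows, use $\rho_0=\rho_1=1$ to write
$$\omega_1-\omega_0=\int_0^1(\rho_t\dot\omega_t+\dot\rho_t\omega_t)\,dt.$$
For almost every $t$, the integrand has the law of $\mathbb E[\rho_tJ_t+\dot\rho_tW_t\mid W_t]$. By (17),
$$\rho_tJ_t+\dot\rho_tW_t=\lambda XT+\varepsilon\dot\rho_tZ+\rho_t\frac{\lambda^2}\varepsilon(V_t-A_tZ).$$
By (8), $\||XT|_{\rm row}\|_p\le w+C\sqrt{p\alpha}$. Also $\||Z|_{\rm row}\|_p\le C\sqrt m$. Together with (19) and the inequalities of Jensen and Minkowski, these give
$$\big\||\omega_1-\omega_0|_{\rm row}\big\|_p\le w+C(\varepsilon+m^{-3/8})\sqrt{\alpha m}.$$

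**Step 4: removing the initial noise.** We have $\omega_0\overset d=\lambda X+\varepsilon Z$. Apply (15) with $\Omega$ the first $m$ columns and $\sin t=\varepsilon$. It couples $\omega_0$ to a copy of $X$ with entrywise error at most $C\varepsilon\sqrt\alpha$ in $L^p$. The row error is then at most $C\varepsilon\sqrt{\alpha m}$ in $L^p$.

Glue the two couplings along $\omega_0$. Since $w\ge c\sqrt{\alpha m}$, the resulting coupling satisfies
$$\big\||F|_{\rm row}\big\|_p\le\big(1+C\varepsilon+Cm^{-3/8}\big)w,\qquad\big\||F|_\infty\big\|_p\le C\varepsilon^{-5}\sqrt\alpha.$$

Now run the construction with a small constant multiple of $\varepsilon$. If $\varepsilon\ge C_1m^{-3/8}$ for a large absolute constant $C_1$, the first bound is at most $(1+\varepsilon/2)w$. Markov's inequality then gives the two conclusions of the theorem, with failure probabilities at most $e^{-\varepsilon p/4}$ and $e^{-p}$. If $\varepsilon<C_1m^{-3/8}$, the stated probability bound is vacuous once $c$ is small enough. ∎
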